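\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Fl}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\kb}{\bar k}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\mathrm{St}}
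\newcommand{\ori}{\mathrm{or}}

\begin{document}

\title{Cohomology of period domains over finite fields:\\ the stable locus and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orlik computed the compactly supported $\ell$-adic cohomology of the variety of filtrations for which all proper rational subspaces have degree less than a positive constant $c$. We remove the hypothesis $c>0$. For $c=0$, the stable locus, we express each cohomology group through an explicit finite complex of Schubert classes, for every reductive group over a finite field. For the quotient by the group of rational points we obtain a closed formula, which for $GL_d$ is a free Lie algebra. For $c<0$ we show that, up to Tate twist, every Frobenius eigenvalue of every variety occurs.
\end{abstract}

\section*{Introduction}

Period domains over finite fields were defined by Rapoport \cite{Ra}, in analogy with the classifying spaces of Hodge structures. Let $k=\mathbb F_q$, let $V$ be a $k$-vector space of dimension $d$, and let $g:\mathbb R\to\mathbb Z_{\ge0}$ satisfy $\sum_t g(t)=d$ and $\sum_t tg(t)=0$. The decreasing filtrations $x$ of $V\otimes\kb$ with $\dim gr_x^t=g(t)$ are the points of a flag variety $\Fl_g$. Such a filtration gives each $k$-rational subspace $U$ a degree $\deg_xU=\sum_t t\dim gr^t_xU$. For a real number $c$ put
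\[
\Fl_g(c)=\{x\in\Fl_g;\ \deg_xU<c\ \text{ for all rational } U\neq0,V\}.
\]
For small $c>0$ this is the period domain $\Fl_g^{ss}$, and $\Fl_g(0)$ is the stable locus $\Fl_g^s$. The $\Fl_g(c)$ are the varieties attached in \cite{O1} to the closed sets $\mathcal B'$ of subfunctions of $g$. The condition $c>0$ is the hypothesis $\mathcal B'\subset\mathcal B^{ss}$ made there.

A \emph{word of content} $g$ is a sequence $w=(w_1,\dots,w_d)$ in which $t$ occurs $g(t)$ times. Let $l(w)$ be the number of pairs $i<j$ with $w_i<w_j$, and let $\Delta_w(c)$ be the set of $0<i<d$ with $w_1+\dots+w_i\ge c$. Orlik's main theorem \cite[Satz 4.2]{O1} states that for $c>0$
\begin{equation}\label{orlik}
H^*_c(\Fl_g(c),\Ql)=\bigoplus_w v_{\Delta_w(c)}(-l(w))[-2l(w)-\#\Delta_w(c)].
\end{equation}
Here $v_\Delta$ is the generalized Steinberg representation of $GL_d(k)$ attached to the flags with dimensions in $\Delta$.

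For the semistable locus, this formula has been extended to all reductive groups over finite fields \cite{O2}, to basic $p$-adic period domains \cite{O3}, and to $p$-torsion coefficients \cite{CDHN}; see also the book \cite{DOR}. These proofs use that the subspaces violating the inequality at a given point span a contractible part of the Tits building. This fails for $c=0$ at every direct sum of stable filtrations, and so does (\ref{orlik}) (Example \ref{ex3}). We know of no earlier computation for $c\le0$. The closest work is Reineke's count of the points of moduli spaces of stable quiver representations \cite{Re}, where the same failure appears numerically.

Our results are as follows. Precise statements are in \S3.

\begin{Main}
{\rm (a)} Let $\Fl$ be the flag variety of a conjugacy class of cocharacters of any reductive group $G$ over $k$. There are explicit finite complexes $C_j^\bullet$ of $\Q$-vector spaces, with bases of Schubert cells, such that as modules for $G(k)$ and the Galois group
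\[
H^n_c(\Fl^s,\Ql)=\bigoplus_jH^{n-2j}(C_j^\bullet)\otimes\Ql(-j).
\]
{\rm (b)} The cohomology of $\Fl^s/G(k)$ lies in even degrees and is given by a closed formula. For $G=GL(V)$ it is the part of content $g$ of the free Lie algebra on the words with sum zero whose proper partial sums are all negative.

\smallskip\noindent
{\rm (c)} For $G=GL(V)$ and $g$ a general point of a wall, the whole representation $H^*_c(\Fl^s_g,\Ql)$ is given by a closed formula.

\smallskip\noindent
{\rm (d)} Let $\alpha$ be a Frobenius eigenvalue in the compactly supported cohomology of any variety over $k$. Then some $\alpha q^{-j}$ occurs in $H^*_c(\Fl_g(c),\Ql)$ for suitable $g$ and $c<0$.
\end{Main}

Thus the cohomology consists of Tate twists of Galois representations of finite order for all $c\ge0$, and the range $c\geq 0$ cannot be enlarged. The property can already fail at the first negative degree (Example \ref{ex25}). For general $g$ we do not have a closed formula for the whole representation in (a), only the complex.

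The proof of (a) enlarges Orlik's fundamental complex. We replace the Tits building by the poset of pairs $(H,Q)$, where $H$ is a reductive intersection of parabolic subgroups and $Q$ is parabolic in $H$. A point at which Orlik's subcomplex is not contractible then has a smallest pair, which restores contractibility. For (b) and (c) we use a smaller complex built from Levi subgroups, suggested by Rognes's common basis complex \cite{Ro}. It is not a resolution in general, but becomes one on $G(k)$-invariants. Part (d) combines von Staudt's constructions, as in Mn\"ev's universality theorem \cite{Mn}, with an argument that excludes cancellation in cohomology.

In \S1 we collect facts on filtrations and buildings, and in \S2 we define the varieties $Y_{H,Q}$. The two complexes are constructed in \S4, their exactness is proved in \S5, and they are evaluated in \S6. Part (d) is proved in \S7.

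\section{Filtrations and buildings}

Subgroups, characters and representations are defined over $k$, and points of varieties are $\kb$-points. Intersections, stabilizers and centralizers carry their reduced structure, so they are smooth. Cohomology is taken over $\kb$ with coefficients in $\Ql$, where $\ell\nmid q$.

Let $G$ be connected reductive and let $\{\mu\}$ be a conjugacy class of cocharacters of $G_{\kb}$. Let $E$ be its field of definition, $\Gamma=\mathrm{Gal}(\kb/E)$, and $\Fl$ its flag variety. Each $\nu\in\{\mu\}$ represents a point $x_\nu\in\Fl$ with stabilizer $P(\nu)$. We assume that $\langle\chi,\mu\rangle=0$ for all characters $\chi$ of $G$. This can be achieved by scaling $\mu$ and adding a central cocharacter. It covers the real weights of the introduction when $c=0$, since these can be replaced by integers without changing their order or the sign of any subsum.

For a connected reductive subgroup $H\subset G$, let $\Fl_H$ be the set of $x\in\Fl$ having a representative $\mu_x$ in $H_{\kb}$. It is a finite disjoint union of flag varieties of $H$. Two such representatives are conjugate under $H\cap P(\mu_x)$, because commuting representatives of a point coincide. So $x$ defines a filtration on each representation of $H$. The \emph{degree} of a vector $z\ne0$ is the smallest $\mu_x$-weight occurring in $z$. It is positive if and only if $\lim_{t\to0}\mu_x(t)z=0$.

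If $Q\subset H$ is parabolic, we can choose $\mu_x$ in $Q$. For a character $\chi$ of $Q$, the number $\deg_x\chi=\langle\chi,\mu_x\rangle$ does not depend on this choice. If $Q$ acts on a line by $\chi$, it is the degree of that line. We call $\chi$ \emph{dominant} if a positive multiple of it arises from such a line in a representation of $H$. For a maximal parabolic $P$, let $\omega_P$ be the character of $P$ on $\det\Lie R_u(P)$. The rational cone of dominant characters of $Q$ is generated by the characters of $H$ and the $\omega_P$ with $P\supset Q$. We put
\[
Y_H=\{x\in\Fl_H;\ \deg_x\chi=0\text{ for all characters $\chi$ of }H\}.
\]

\begin{Definition}
A point $x\in Y_H$ is \emph{semistable}, resp.\ \emph{stable}, \emph{for} $H$ if $\deg_x\omega_P\le0$, resp.\ $<0$, for all maximal parabolics $P\subset H$. For $H=G$ we obtain the open subvarieties $\Fl^{ss}\supset\Fl^s$ of $\Fl=Y_G$.
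\end{Definition}

This is the usual notion \cite[Cor.~2.4]{O2}. If $P\subset GL(V)$ is the stabilizer of $U$, then $\deg_x\omega_P=d\deg_xU$.

Fix an invariant inner product on the cocharacters of $G$. It attaches to a $k$-rational cocharacter $\lambda$ of $H$ a dominant rational character $\lambda^*$ of $H\cap P(\lambda)$. The next lemma is the tensor product theorem, and we recall Totaro's argument \cite{To}.

\begin{Lemma}\label{tensor}
If $x\in Y_H$ is semistable for $H$, then every $k$-rational vector $z\ne0$ in every representation of $H$ has degree $\le0$. In particular $x$ is semistable for every reductive group between $H$ and $G$.
\end{Lemma}

\begin{proof}
Suppose that $z$ has positive degree. Then $0\in\overline{Hz}$, so $z$ has a $k$-rational optimal cocharacter $\lambda$ \cite[Thm.~4.2]{Ke}. Let $Q=H\cap P(\lambda)$, and let $\bar z$ be the leading term of $z$ in the graded module of the $\lambda$-filtration. By \cite[Prop.~1.12]{RR} there is a nonconstant homogeneous polynomial $F$ on this graded piece with $F(\bar z)\ne0$ and $F(\gamma\bar z)=\theta(\gamma)F(\bar z)$ for $\gamma\in Q$, where $\theta$ is a positive multiple of $\lambda^*$. Choose $\mu_x$ in $Q$. Then $\mu_x(t)\bar z\to0$, so $\deg_x\theta>0$. This contradicts semistability.
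\end{proof}

Let $\T(H)$ be the Tits building of $H$ over $k$, whose simplices are the proper parabolics. For a smooth connected subgroup $M\subset H$, let $\T(H)^M$ consist of those containing $M$. The group $M$ is \emph{completely reducible} in $H$ if it lies in a Levi subgroup of every parabolic containing it. We use three facts.
\begin{itemize}
\item[(F1)] If $M$ is not completely reducible in $H$, then $\T(H)^M$ is contractible \cite[Thm.~2.1]{Se}.
\item[(F2)] If $M$ is not reductive, it is not completely reducible. Indeed, some parabolic $P\supset M$ has $R_u(M)\subset R_u(P)$ \cite[Prop.~3.1]{BT}.
\item[(F3)] If $M$ lies in a Levi subgroup $L\subset H$, then it is completely reducible in $L$ if and only if it is so in $H$ \cite[Prop.~2.5]{Se}.
\end{itemize}

The cone $\V(H)$ over $\T(H)$ is the union of the apartments $X_*(S\cap H_{der})_{\mathbb R}$, where $S$ runs through the maximal split tori. For $x\in Y_H$, the function $f_x(\lambda)=\deg_x\lambda^*$ on $\V(H)$ is the negative of Mumford's slope function. It is linear on each chamber and concave on each apartment (\cite[Ch.~2, \S2]{Mu}, \cite[\S\S2--3]{O2}). Let $\T_x(H)$ be the full subcomplex on the vertices $P$ with $\deg_x\omega_P\ge0$, that is, with $f_x\ge0$. As in \cite[Lemma 3.4]{O2}, we use the following remark.
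\begin{itemize}
\item[(F4)] If a function $f$ on the cone over a simplicial complex is linear on each simplicial cone, then the part $\{f\ge0\}$ of the complex deformation retracts onto the full subcomplex on the vertices with $f\ge0$.
\end{itemize}
The retraction shrinks the barycentric coordinates of the other vertices to zero.

For a Levi subgroup $L\subset H$, let $S_L$ be its maximal split central torus and $\fa_L=X_*(S_L\cap H_{der})_{\mathbb R}$. Put $\T_L(H)=\T(H)^{S_L}$. The cone over $\T_L(H)$ is the union of the apartments of the maximal split tori of $L$, and equals $\fa_L\times\V(L)$.

\begin{Lemma}\label{unstable}
If $x\in Y_L$ is not semistable for $H$, then $\T_L(H)\cap\T_x(H)$ is contractible. For $L=H$ this says that $\T_x(H)$ is contractible.
\end{Lemma}

\begin{proof}
By Lemma \ref{tensor}, $x$ is not semistable for $L$. So $f_x(\lambda_0)>0$ for some $\lambda_0\in\V(L)$. Let $0\neq\lambda\in\fa_L\times\V(L)$ satisfy $f_x(\lambda)\ge0$. The segment from $\lambda$ to $\lambda_0$ lies in an apartment of $L$. By concavity $f_x$ is positive on it, except possibly at $\lambda$, so it avoids the origin. These segments contract the part $\{f_x\ge0\}$ of $\T_L(H)$. Now apply (F4).
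\end{proof}

\section{The subvarieties $Y_{H,Q}$}

Consider the identity components of intersections of parabolic subgroups of $G$. Let $\cQ$ be the finite set of pairs $(H,Q)$, where $H$ is a reductive group of this kind and $Q\subset H$ is parabolic; we allow $H=G$ and $Q=H$. We order $\cQ$ by inclusion in both entries. Every Levi subgroup of $G$ occurs as an $H$. For $(H,Q)\in\cQ$ put
\[
Y_{H,Q}=\{x\in\Fl_H;\ \deg_x\chi\ge0\text{ for all dominant characters $\chi$ of }Q\}.
\]
Thus $Y_{H,H}=Y_H$. For $Q\ne H$, a point $x\in Y_H$ lies in $Y_{H,Q}$ if and only if $Q\in\T_x(H)$.

Choose a maximal torus and a Borel subgroup $T\subset B\subset Q$ of $H$ over $k$. Then $\Fl_H$ is the disjoint union of the Bruhat cells $Bx_\nu$ with $\nu\in X_*(T)\cap\{\mu\}$. The dimension $l(\nu)$ of the cell is the number of roots of $B$ that are negative on $\nu$.

\begin{Lemma}\label{basic}
{\rm (a)} $Y_{H,Q}$ is closed and defined over $E$. It is the union of the cells $Bx_\nu$ with $\langle\chi,\nu\rangle\ge0$ for all dominant characters $\chi$ of $Q$.

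{\rm (b)} If $\sigma'\le\sigma$ in $\cQ$, then $Y_{\sigma'}\subset Y_\sigma$.

{\rm (c)} $\Fl\setminus\Fl^s$ is the union of the $Y_\sigma$ with $\sigma\ne(G,G)$.
\end{Lemma}

\begin{proof}
A point $x\in\Fl_H$ lies in $Y_{H,Q}$ if and only if every $Q$-stable rational line in every representation of $H$ has degree $\ge0$. This condition is closed and invariant under $Q$ and $\Gamma$, which gives (a). Restricting representations gives (b). By definition $\Fl\setminus\Fl^s$ is the union of the $Y_{G,P}$ with $P$ maximal, and every $\sigma\ne(G,G)$ lies below such a pair. This gives (c).
\end{proof}

A projective variety $Y$ paved by affine spaces has no odd cohomology. Moreover $H^{2j}(Y)=\Hom(CH_j(Y_{\kb}),\Ql(-j))$, compatibly with closed embeddings, and $CH_j$ is free on the cells of dimension $j$. This applies to all $Y_\sigma$.

For $x\in\Fl^{ss}$, let $M_x$ be the identity component of the intersection of all parabolics $P\subset G$ with $x\in Y_{G,P}$. It is different from $G$ if and only if $x$ is not stable.

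\begin{Proposition}\label{Mx}
A point $x\in\Fl^{ss}$ has a representative in $M_x$. For all $(H,Q)\in\cQ$,
\[
x\in Y_{H,Q}\iff M_x\subset Q.
\]
\end{Proposition}

\begin{proof}
For each maximal $P$ with $x\in Y_{G,P}$, choose a rational generator $z_P$ of the line $\det\Lie R_u(P)\subset\bigwedge\Lie G$. The stabilizer of this line is $P$. Let $z=(z_P)_P$, and let $N\subset M_x$ be the identity component of its stabilizer. The $z_P$ have degree $\ge0$, so $z_0=\lim_{t\to0}\mu_x(t)z$ exists.

We claim that $z_0\in Gz$. By \cite[Lemma 1.1]{Ke} there is an equivariant $k$-morphism $F$ from $\overline{Gz}$ to a representation of $G$ whose zero set is $\overline{Gz}\setminus Gz$. If $z_0\notin Gz$, then $\mu_x(t)F(z)\to F(z_0)=0$. So the rational vector $F(z)\ne0$ has positive degree, contrary to Lemma \ref{tensor}.

By \cite[Thm.~3.3]{BMRT}, a limit $\lim\lambda(t)z$ that is $G$-conjugate to $z$ is conjugate to it under $R_u(P(\lambda))$. Hence $z_0=uz$ with $u\in R_u(P(\mu_x))$. Replacing $\mu_x$ by $u^{-1}\mu_xu$, we may assume that $\mu_x$ lies in $N$.

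The variety $G/N$ is finite over $Gz$, hence quasi-affine, so every line bundle on it has a nonzero section. Therefore every character $\chi$ of $N$ occurs on an $N$-stable rational line in the regular representation of $G$. Lemma \ref{tensor}, applied to $\chi$ and $\chi^{-1}$, gives $\langle\chi,\mu_x\rangle=0$. Consequently, if $M_x\subset Q$, then $x\in\Fl_H$ and all characters of $Q$ have degree zero. Thus $x\in Y_{H,Q}$.

Conversely, let $x\in Y_{H,Q}$. By Lemma \ref{basic}(b), every parabolic of $G$ containing $Q$ contains $M_x$. Write $H=(\bigcap P_i)^\circ$ and $Q=H\cap P(\lambda)$ with $\lambda$ a $k$-rational cocharacter of $H$. Then $M_x$ lies in all $P_i$ and in $P(\lambda)$, hence in $Q$.
\end{proof}

\section{The statement of the main results}

For $j\ge0$ define a complex of $\Q[G(k)\times\Gamma]$-modules by
\[
C_j^p=\bigoplus_{\sigma_0<\dots<\sigma_p=(G,G)}\Hom\big(CH_j(Y_{\sigma_0,\kb}),\Q\big),
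\]
the sum being over chains in $\cQ$. The differential is the alternating sum of the maps induced by the inclusions of Lemma \ref{basic}(b). Its entries come from restricting Schubert classes from $\Fl_H$ to $\Fl_{H'}$ for $H'\subset H$.

\begin{Theorem}\label{A}
For all $G$, $\{\mu\}$ and $n$ there is an isomorphism of $G(k)\times\Gamma$-modules
\[
H^n_c(\Fl^s)=\bigoplus_jH^{n-2j}(C_j^\bullet)\otimes_\Q\Ql(-j).
\]
\end{Theorem}

In particular Frobenius acts semisimply, its eigenvalues are powers of $q$ times roots of unity, and the character of each $H^n_c(\Fl^s)$ is independent of $\ell$.

For a Levi subgroup $L\subset G$, fix $T\subset B_L\subset L$ as in \S2. Put $a_L=\dim\fa_L$ and $W(L)=N_{G(k)}(L)/L(k)$. Let $\Omega_L$ be the set of $\nu\in X_*(T)\cap\{\mu\}$ orthogonal to all characters of $L$. It indexes the cells of $Y_L$. The group $\Gamma$ acts on it, and so does $W(L)$ through representatives normalizing $(T,B_L)$. For $\nu\in\Omega_L$ put
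\[
\Delta_\nu=\{P\supset B_L\text{ maximal parabolic in }L;\ \langle\omega_P,\nu\rangle\ge0\}.
\]
Let $v^L_\nu$ be the corresponding generalized Steinberg representation. It is the space of functions on $L(k)/P(k)$, where $P$ is the intersection of the members of $\Delta_\nu$, modulo the functions coming from larger parabolics.

The Levi subgroups containing $L$ form the intersection lattice of the arrangement of root hyperplanes in $\fa_L$. By Folkman's theorem \cite{Wa}, the open interval $(L,G)$ in this lattice has reduced cohomology only in degree $a_L-2$. Let $\ori_L$ be the orientation character of $\fa_L$. We define the $W(L)$-module
\[
\Lambda_L=\tilde H^{a_L-2}\big((L,G),\Ql\big)\otimes\ori_L\quad(L\neq G),\qquad \Lambda_G=\Ql.
\]

\begin{Theorem}\label{B}
For all $G$ and $\{\mu\}$ there is an isomorphism of graded $\Gamma$-modules
\[
H^*_c(\Fl^s/G(k))=\bigoplus_L\Big(\Lambda_L\otimes\bigoplus_{\nu\in\Omega_L,\ \Delta_\nu=\emptyset}\Ql(-l(\nu))[-2l(\nu)-2a_L]\Big)^{W(L)},
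\]
where $L$ runs through the $G(k)$-conjugacy classes of Levi subgroups, including $G$.
\end{Theorem}

Now let $G=GL(V)$. We call a nonempty word, or its content, \emph{balanced} if its letters sum to zero. For a balanced word write $\Delta_w=\Delta_w(0)$ and $v_w=v_{\Delta_w}$. We call it \emph{negative} if all its proper partial sums are $<0$, and \emph{nonnegative} if they are all $\ge0$. Let $\mathfrak L$ be the free Lie algebra over $\Q$ on the set of negative words. Let $\mathfrak L_{g,j,r}$ be spanned by the brackets of $r$ such words whose contents add up to $g$ and whose lengths $l$ add up to $j$.

\begin{Corollary}\label{lie}
$\displaystyle H^n_c(\Fl^s_g/G(k))=\bigoplus_{2j+2(r-1)=n}\mathfrak L_{g,j,r}\otimes\Ql(-j).$
\end{Corollary}

\begin{proof}
If $L$ has $r$ blocks, then $a_L=r-1$, and the $\nu$ in Theorem \ref{B} are $r$-tuples of negative words. The interval $(L,G)$ is the proper part of the partition lattice. Its top cohomology, twisted by the sign character $\ori_L$, is the multilinear part of the free Lie algebra on $r$ letters \cite{Wa}. Taking invariants under the permutations of the blocks gives the assertion.
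\end{proof}

\begin{Example}
For the Grassmannian of $3$-planes in $6$-space, with letters $\pm1$, the relevant negative words are $({-}{+})$, $({-}{-}{+}{+})$, $({-}{-}{+}{-}{+}{+})$ and $({-}{-}{-}{+}{+}{+})$. Their lengths are $1,4,8,9$. So $H^*_c(\Fl^s/G(k))=\Ql(-5)[-12]\oplus\Ql(-8)[-16]\oplus\Ql(-9)[-18]$.
\end{Example}

Let $g=g'+g''$ with $g',g''$ balanced. The direct sum embeds $\Fl_{g'}\times\Fl_{g''}$ into $\Fl_g$. Let $\xi_w\in H^{2l(w)}(\Fl_g)$ be the basis dual to the Schubert varieties, and write the restriction of $\xi_w$ as $\sum c^w_{w',w''}\,\xi_{w'}\otimes\xi_{w''}$. Let $n_j$ be the rank of the matrix $(c^w_{w',w''})$. Here $w$ runs through the nonnegative words of content $g$ and length $j$, and $\{w',w''\}$ through the pairs of nonnegative words of total content $g$ and total length $j$.

\begin{Theorem}\label{C}
Let $G=GL(V)$. Suppose that $g$ is neither a sum of three balanced functions nor twice a balanced function. Then $H^*_c(\Fl_g^s)$ is obtained from
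\begin{multline*}
\bigoplus_wv_w(-l(w))[-2l(w)-\#\Delta_w]\ \oplus\\
\bigoplus_{\{w',w''\}}\Ind_{L(k)}^{G(k)}(v_{w'}\boxtimes v_{w''})(-l)[-2l-\#\Delta_{w'}-\#\Delta_{w''}-2]
\end{multline*}
by removing, for each $j$, $n_j$ copies of the twisted Steinberg representation $\St(-j)$ from each of the degrees $2j+d-1$ and $2j+d$. The second sum is over unordered pairs of balanced words of total content $g$, with $l=l(w')+l(w'')$ and $L$ the corresponding Levi subgroup with two blocks.

If $g$ has only one decomposition $g'+g''$ into balanced functions, and their supports are disjoint, then $n_j$ is the number of pairs of nonnegative words of contents $g',g''$ and total length $j$.
\end{Theorem}

The last case is what we called a general point of a wall.

\begin{Example}\label{ex3}
For the weights $(1,0,-1)$ and $L=GL_2\times GL_1$, the nonzero groups are
\begin{gather*}
H^3_c=\Ind_{L(k)}^{G(k)}(\St_L)/\St,\qquad H^4_c=\big(\St^{\oplus2}\oplus\Ind_{L(k)}^{G(k)}\Ql\big)(-1),\\
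H^5_c=(v_{\{1\}}\oplus v_{\{2\}})(-2),\qquad H^6_c=\Ql(-3).
\end{gather*}
Formula (\ref{orlik}) with $c=0$ would predict $H^2_c=\St$ and $H^3_c=0$.
\end{Example}

\begin{Theorem}\label{D}
Let $\alpha$ be an eigenvalue of geometric Frobenius on $H^*_c(Z)$, where $Z$ is any variety over $k$. Then there are $d\ge4$ and $j\ge0$ such that $\alpha q^{-j}$ is an eigenvalue on $H^*_c(\Fl_g(1-d))$, where $g$ has the weights
\[
(d+3,\ \underbrace{1,\dots,1}_{d-3},\ -d,\ -d).
\]
\end{Theorem}

\section{The fundamental complexes}

For a closed subvariety $Y\subset\Fl$, let $[Y]$ be the direct image on $\Fl$ of the constant sheaf $\Ql$ on $Y$. Let $\iota:\Fl^s\to\Fl$ be the inclusion. The first complex has the terms
\[
\cC^p=\bigoplus_{\sigma_0<\dots<\sigma_p=(G,G)}[Y_{\sigma_0}],
\]
and its differential is the alternating sum of the restriction maps. It is $G(k)$-equivariant, and $\cC^0=\Ql$.

\begin{Theorem}\label{res}
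The map $\iota_!\Ql\to\cC^\bullet$ is a quasi-isomorphism.
\end{Theorem}

Write $\T=\T(G)$, $\T_L=\T_L(G)$ and $\T_x=\T_x(G)$. For a Levi subgroup $L\subset G$ put
\[
\cK_L^s=\bigoplus_P\,[Y_L\cap Y_{G,P}],
\]
where $P$ runs through the simplices of $\T_L$ with $s$ vertices, and $P=G$ for $s=0$. With signs given by an ordering of the vertex types, this is a complex. The complex $\cK_G^\bullet$ is Orlik's fundamental complex with weak inequalities. For $L'\subset L$ we have $\T_{L'}\subset\T_L$ and $Y_{L'}\subset Y_L$, hence a restriction map $\cK^\bullet_L\to\cK^\bullet_{L'}$. Our second complex $\cL^\bullet$ is the total complex of
\[
\cL^{r,s}=\bigoplus_{L_0\subsetneq\dots\subsetneq L_r=G}\cK^s_{L_0},
\]
the sum being over chains of Levi subgroups. Again $\cL^0=\Ql$.

\begin{Theorem}\label{levi}
{\rm (a)} The map $\iota_!\Ql\to\cL^\bullet$ induces an isomorphism $H^*_c(\Fl^s)^{G(k)}\cong H^*(\Fl,\cL^\bullet)^{G(k)}$.

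{\rm (b)} If $G=GL(V)$ and $g$ is not a multiple $mg_0$ with $m\ge2$, then it is a quasi-isomorphism.
\end{Theorem}

\section{The proof of Theorems \ref{res} and \ref{levi}}

At a stable point both complexes have the stalk $\Ql$ in degree zero, by Lemma \ref{basic}(c). So fix a point $x\notin\Fl^s$. We use Quillen's fibre lemma \cite[Prop.~1.6]{Qu}: a map of posets is a homotopy equivalence if the preimages of all the sets $\{\le y\}$ are contractible, or if those of all the sets $\{\ge y\}$ are.

\begin{proof}[Proof of Theorem \ref{res}]
Up to a shift, $\cC^\bullet_x$ is the augmented cochain complex of the poset
\[
\cQ_x=\{\sigma\in\cQ;\ \sigma\ne(G,G),\ x\in Y_\sigma\}.
\]
We show that $\cQ_x$ is contractible. If $x$ is semistable and $M_x$ is reductive, then $(M_x,M_x)$ is its smallest element, by Proposition \ref{Mx}.

In the remaining cases, $\T_x(H)$ is contractible for every $(H,H)\in\cQ$ with $x\in Y_H$. Indeed, if $x\notin\Fl^{ss}$, then $x$ is not semistable for $H$ by Lemma \ref{tensor}, and Lemma \ref{unstable} applies. If $x\in\Fl^{ss}$ and $M_x$ is not reductive, then $\T_x(H)=\T(H)^{M_x}$ by Proposition \ref{Mx}, and (F1) and (F2) apply.

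For such an $H$ put
\[
\cR(H)=\{(H',Q')\in\cQ_x;\ H'\subset H,\ Q'\ne H'\}.
\]
Consider the map $\T_x(H)\to\cR(H)$, $Q\mapsto(H,Q)$. By Lemma \ref{basic}(b), the preimage of $\{\ge(H',Q')\}$ is $\T(H)^{Q'}$. This is contractible because $Q'$ is not reductive. Hence $\cR(H)$ is contractible.

Finally consider the inclusion $\cR(G)\to\cQ_x$. The preimage of $\{\le(H,Q)\}$ has a largest element if $Q\ne H$, and equals $\cR(H)$ if $Q=H$. So $\cQ_x$ is homotopy equivalent to the contractible poset $\cR(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levi}]
For $x\in Y_L$, the stalk of $\cK_L^\bullet$ is, up to a shift, the augmented cochain complex of $\T_L\cap\T_x$. If $x\notin\Fl^{ss}$, this intersection is contractible by Lemma \ref{unstable}. Suppose that $x\in\Fl^{ss}$, and put $M=M_x$. Then $\T_L\cap\T_x$ is the join of the unit sphere of $\fa_L$ with $\T(L)^M$. If $M$ is not completely reducible in $G$, the join is contractible by (F3) and (F1). In both cases $\cL_x^\bullet$ is acyclic.

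It remains to treat the case where $M$ is completely reducible. By Proposition \ref{Mx}, a basis of $\cL^\bullet_x$ is the set
\[
I=\{(L_0\subsetneq\dots\subsetneq L_r=G,\ P);\ \ M\subset L_0\cap P,\ S_{L_0}\subset P\}.
\]

(a) Let $J$ be the identity component of the centralizer of $M$. The group $J(k)$ fixes $x$, since $x$ has a representative in $M$. By passing to the quotient $\Fl/G(k)$, we see that it suffices to show that $(\cL_x^\bullet)^{J(k)}$ is acyclic.

For each element of $I$, the group $J\cap L_0\cap P$ contains a maximal split torus of $J$. To see this, write $P=P(\lambda)$ with $\lambda$ a $k$-rational cocharacter of $L_0$. By (F3), $M$ lies in a Levi subgroup of $P\cap L_0$, so we can choose $\lambda$ to centralize $M$. A maximal split torus of $J$ containing $S_{L_0}$ and the image of $\lambda$ then lies in $L_0\cap P$. Since $x$ is not stable, we can take $P\ne G$ here, and so such a torus is not central in $G$.

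Fix a maximal split torus $S\subset J$. Let $I_S\subset I$ consist of the elements with $S\subset L_0\cap P$, and let $N$ be the normalizer of $S$ in $J(k)$. Maximal split tori of a smooth connected affine group over $k$ are conjugate under its rational points \cite[Thm.~15.14]{Bo}. Applied to $J$, this shows that $I_S/N\to I/J(k)$ is surjective. Applied to $(J\cap L_0\cap P)^\circ$, whose rational points fix the given element of $I$, it shows that the map is injective. The set $I_S$ is closed under taking faces. Hence $(\cL_x^\bullet)^{J(k)}$ is the complex of $N$-invariants in the quotient complex with basis $I_S$.

Let $L_*\ne G$ be the centralizer of $S$ in $G$. If a Levi subgroup $L$ contains $M$ and $S$, then $S_L$ lies in $J$ and commutes with $S$. So $S_L\subset S$ and $L\supset L_*$. Thus $I_S$ is the product of the set of chains of Levi subgroups containing $L_*$ and the set of parabolics containing $MS$. The complex with basis $I_S$ is accordingly a tensor product. Its first factor is the augmented cochain complex of the poset of proper Levi subgroups containing $L_*$. This poset has a smallest element. So the complex is acyclic, and so are its $N$-invariants.

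(b) The semistable filtered spaces of degree zero form an abelian category \cite{DOR}. The subobjects of $(V,x)$ are the rational subspaces of degree zero, and our assumption on $M$ says that $(V,x)$ is semisimple. The Levi subgroups containing $M$ correspond to the direct sum decompositions of this object. It is not isotypic, since it is not simple and $g$ is not a proper multiple. Let $L'\ne G$ correspond to the isotypic decomposition.

Fix $P\supset M$, that is, a possibly trivial flag of subobjects. Consider the poset of proper Levi subgroups $L\supset M$ with $S_L\subset P$. Every subobject is the sum of its isotypic parts. So this poset contains $L'$ and is stable under $L\mapsto L\cap L'$. The inclusions $L\supset L\cap L'\subset L'$ contract it \cite[1.5]{Qu}. Hence the double complex $\cL_x^{\bullet,\bullet}$ is exact in the direction of $r$.
\end{proof}

\section{The proof of Theorems \ref{A}, \ref{B} and \ref{C}}

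Let $\mathcal M^\bullet$ be one of the complexes $\cC^\bullet$, $\cK_L^\bullet$, $\cL^\bullet$. Its terms are sums of sheaves $[Y]$ with $Y$ paved by Bruhat cells. Let $\mathcal M^\bullet_j$ be the complex with terms $H^{2j}(\Fl,\mathcal M^p)$. In the spectral sequence $E_1^{p,i}=H^i(\Fl,\mathcal M^p)$ the odd rows vanish, and a power of Frobenius acts on the even rows by distinct scalars. So it degenerates at $E_2$, and the filtration splits canonically into eigenspaces:
\begin{equation}\label{pure}
H^n(\Fl,\mathcal M^\bullet)=\bigoplus_jH^{n-2j}(\mathcal M^\bullet_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
By \S2 we have $\cC_j^\bullet=C_j^\bullet\otimes\Ql(-j)$. Now apply (\ref{pure}) and Theorem \ref{res}.
\end{proof}

\begin{Proposition}\label{KL}
For every Levi subgroup $L$,
\[
H^*(\Fl,\cK^\bullet_L)=\ori_L\otimes\bigoplus_{\nu\in\Omega_L}v^L_\nu(-l(\nu))[-2l(\nu)-\#\Delta_\nu-a_L].
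\]
\end{Proposition}

\begin{proof}
Let $\xi_\nu$, $\nu\in\Omega_L$, be the basis of $H^*(Y_L)$ dual to the Schubert varieties. The connected group $L$ acts trivially on $H^*(Y_L)$. Let $h_\nu$ be the $L(k)$-invariant function on $\fa_L\times\V(L)$ which equals the inner product with $\nu$ on the closed $B_L$-dominant cone.

Every $P\in\T_L$ has an $L(k)$-conjugate containing $B_L$. For that conjugate, $Y_L\cap Y_{G,P}$ is the union of the cells $B_Lx_\nu$ with $h_\nu\ge0$ at all vertices of $P$. Hence, for every $P\in\T_L$, the group $H^*(Y_L\cap Y_{G,P})$ is the quotient of $H^*(Y_L)$ by the remaining $\xi_\nu$. Let $\Sigma_{L,\nu}\subset\T_L$ be the full subcomplex on the vertices with $h_\nu\ge0$. We obtain
\begin{equation}\label{sigma}
(\cK_L)_j^\bullet=\bigoplus_{l(\nu)=j}\tilde C^{\bullet-1}(\Sigma_{L,\nu})\,\xi_\nu,
\end{equation}
where $\tilde C$ denotes augmented cochains.

The function $h_\nu$ vanishes on $\fa_L$. It is linear on the chambers of $L$, and hence on the facets of $G$ in $\T_L$. Apply (F4) once in $\T_L$ and once in $\T(L)$. This shows that $\Sigma_{L,\nu}$ is canonically homotopy equivalent to the join of the unit sphere of $\fa_L$ with the subcomplex of $\T(L)$ on the vertices of type in $\Delta_\nu$. By the theorem of Lehrer and Bj\"orner \cite[Prop.~4.3]{O2}, the reduced cohomology of the latter is $v_\nu^L$ in degree $\#\Delta_\nu-1$. Now use (\ref{pure}).
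\end{proof}

Filter $\cL^\bullet$ by the integer $a_{L_0}$. In the graded pieces, the chains starting at $L\neq G$ contribute the tensor product of $\cK_L^\bullet$ with $\tilde C^{\bullet-2}((L,G))$. The second factor has cohomology only in degree $a_L$. We obtain a spectral sequence converging to $H^*(\Fl,\cL^\bullet)$ whose first term, graded by total degree, is
\begin{equation}\label{E1}
\bigoplus_L\Ind_{N_{G(k)}(L)}^{G(k)}\Big(\Lambda_L\otimes\bigoplus_{\nu\in\Omega_L}v_\nu^L(-l(\nu))[-2l(\nu)-\#\Delta_\nu-2a_L]\Big),
\end{equation}
with $L$ running through the conjugacy classes. In the situation of Theorem \ref{levi}(b), for instance for all varieties of complete flags, (\ref{E1}) is therefore a closed formula for the Euler--Poincar\'e characteristic of $\Fl^s$.

\begin{proof}[Proof of Theorem \ref{B}]
The quotient by $L(k)$ of the subcomplex of $\T(L)$ of type $\Delta_\nu$ is a simplex. So $v^L_\nu$ has no nonzero $L(k)$-invariants unless $\Delta_\nu=\emptyset$, in which case it is trivial. Hence the $G(k)$-invariants of (\ref{E1}) are the right hand side of the theorem. They lie in even degrees, so the spectral sequence of invariants degenerates. In degree $n$ the summand of $L$ has weight $n-2a_L$, so the filtration splits. Theorem \ref{levi}(a) concludes the proof.
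\end{proof}

For Theorem \ref{C} we need the following vanishing of Schubert coefficients.

\begin{Lemma}\label{hook}
If $w_1<0<w_d$, then $c^w_{w',w''}=0$ for all $w',w''$.
\end{Lemma}

\begin{proof}
The class $\xi_w$ is the fundamental class of the closure of $B^-x_w$, where $B^-$ is the group of lower triangular matrices. Let $F_x\subset V\otimes\kb$ be the step of the filtration $x$ formed by the positive weights. On this closure $F_x$ contains the line $\langle e_d\rangle$ and lies in the hyperplane $\langle e_2,\dots,e_d\rangle$. After a translation by $G$, we may replace these by any line and any hyperplane containing it.

Let $V=V'\oplus V''$ be the given decomposition. Take the line spanned by $e'+e''$, with $0\ne e'\in V'$ and $0\neq e''\in V''$, and a hyperplane containing it but not $e'$. For $x\in\Fl_{g'}\times\Fl_{g''}$, the condition $e'+e''\in F_x$ implies $e'\in F_x$. So the translate does not meet $\Fl_{g'}\times\Fl_{g''}$, and $\xi_w$ restricts to zero.
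\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{levi}(b) applies, and the only proper Levi subgroups with $Y_L\ne\emptyset$ have two blocks. So $\cL^\bullet$ is the shifted cone of $\cK_G^\bullet\to\bigoplus_L\cK_L^\bullet$. Since $g'\ne g''$ in every decomposition, (\ref{E1}) is the direct sum displayed in the theorem. By (\ref{pure}) and the semisimplicity of $\Ql[G(k)]$, it remains to find the image of
\[
\phi:H^*(\Fl,\cK^\bullet_G)\longrightarrow\bigoplus_LH^*(\Fl,\cK^\bullet_L).
\]
In terms of (\ref{sigma}), the component of $\phi$ from $w$ to $\nu=(w',w'')$ is $c^w_{w',w''}$ times the restriction of cochains from $\Sigma_{G,w}$ to $\Sigma_{L,\nu}$.

Suppose that this component is nonzero in cohomology. Let $A$, $A'$, $A''$ be the sets of those $i$, including both endpoints, for which the $i$-th partial sum of $w$, $w'$, $w''$ is $\ge0$. Let $U=U'\oplus U''$ be a sum of standard subspaces of dimensions $i'\in A'$ and $i''\in A''$. The Schubert variety of $\nu$ lies in the locus $\{\deg_xU\ge0\}$. Since $c^w_{w',w''}\neq0$, the class $\xi_w$ is nonzero on that locus. Hence $i'+i''\in A$, that is,
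\[
A'+A''\subset A.
\]
Comparing degrees in Proposition \ref{KL} gives $\#A=\#A'+\#A''-1$. Now two sets of integers with at least two elements each satisfy $\#(A'+A'')\ge\#A'+\#A''-1$, with equality only for arithmetic progressions with the same difference. So $A$, $A'$, $A''$ are such progressions. By Lemma \ref{hook}, $A$ contains $1$ or $d-1$, and the difference is $1$. Thus $w$, $w'$ and $w''$ are all nonnegative.

For such words $\Sigma_{G,w}=\T$ and $\Sigma_{L,\nu}=\T_L$. The restriction $\St=\tilde H^{d-2}(\T)\to\tilde H^{d-2}(\T_L)$ is surjective, because $\dim\T=d-2$, and its target is nonzero. As $\St$ is irreducible, the induced map $\St\to\Ind_{L(k)}^{G(k)}\St_L$ is injective. Therefore the kernel of $\phi$ on the nonnegative words is the tensor product of $\St$ with the kernel of the matrix $(c^w_{w',w''})$. So the image of $\phi$ consists of $n_j$ copies of $\St(-j)$ in degree $2j+d-1$, for each $j$. This proves the formula.

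Finally, if $g'$ and $g''$ have disjoint supports, then $H^*(\Fl_g)\to H^*(\Fl_{g'}\times\Fl_{g''})$ is surjective. Indeed, the target is generated by the Chern classes of the graded pieces of the two universal filtrations, and each of these pieces is the restriction of a graded piece on $\Fl_g$. By the inclusion $A'+A''\subset A$, only nonnegative $w$ contribute to nonnegative pairs. So the matrix defining $n_j$ is surjective, which gives the last assertion.
\end{proof}

\section{The proof of Theorem \ref{D}}

Let $\mathcal E$ be the set of Frobenius eigenvalues on the compactly supported cohomology of all varieties over $k$. Its elements are nonzero algebraic integers \cite[5.2.2]{De1}. Call $\beta\in\mathcal E$ \emph{primitive} if $\beta/q\notin\mathcal E$. For each $\alpha\in\mathcal E$, some $\alpha q^{-j}$ with $j\ge0$ is primitive. It therefore suffices to realize a given primitive $\beta$.

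\begin{Lemma}\label{prim}
A primitive $\beta$ does not occur in $H^i_c(Z)$ for $i>\dim Z$.
\end{Lemma}

\begin{proof}
We use induction on $n=\dim Z$. By the induction hypothesis, adding or removing a closed subset of smaller dimension does not affect the $\beta$-part of $H^i_c$. So we may take $Z$ irreducible and smooth. By de Jong's theorem \cite{dJ}, after shrinking $Z$, it has a finite flat cover that is open and dense in a smooth projective variety $\tilde Z$. If $\beta$ occurs in $H^i_c(Z)$, it then occurs in $H^i(\tilde Z)$. By the hard Lefschetz theorem \cite[4.1.1]{De2}, this group is a quotient of $H^{i-2}(\tilde Z)(-1)$. Hence $\beta/q\in\mathcal E$, a contradiction.
\end{proof}

Let $\Phi$ be a finite set of polynomials on $\mathbb A^n_k$. For an irreducible closed $Z\subset\mathbb A^n_k$, let $Z^\circ$ be the complement in $Z$ of the zeros of those $f\in\Phi$ that do not vanish identically on $Z$. The next lemma excludes cancellation.

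\begin{Lemma}\label{lift}
Let $\mathbb A^n=Z_0\supset Z_1\supset\dots\supset Z_r$ be irreducible, with $Z_i$ of codimension $i$ and cut out in $Z_{i-1}$ by an element of $\Phi$. If a primitive $\beta$ occurs in $H^{n-r}_c(Z_r^\circ)$, then it occurs in $H^n_c(Z_0^\circ)$.
\end{Lemma}

\begin{proof}
Suppose that $\beta$ occurs in $H^m_c(Z_i^\circ)$, where $m=n-i$ and $i\geq1$. Let $Z'$ be the complement in $Z_{i-1}$ of the zeros of those $f\in\Phi$ that do not vanish identically on $Z_i$. Then $Z_{i-1}^\circ$ is open in $Z'$. Its complement $D$ has dimension $m$ and contains $Z_i^\circ$ as a closed subset. The sequence
\[
H^m_c(D)\to H^m_c(Z_i^\circ)\to H_c^{m+1}(D\setminus Z_i^\circ)
\]
and Lemma \ref{prim} show that $\beta$ occurs in $H^m_c(D)$. The variety $Z'$ is affine and a set-theoretic complete intersection of dimension $m+1$, so $H^m_c(Z')=0$ \cite[III.6]{KW}. Hence $H^m_c(D)$ injects into $H^{m+1}_c(Z^\circ_{i-1})$. We conclude by descending induction on $i$.
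\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose a variety $Z$ of minimal dimension $m$ in whose cohomology $\beta$ occurs. By minimality, closed subsets of smaller dimension do not affect the $\beta$-part of $H^*_c$. So we may take $Z$ irreducible, smooth and affine. Then $\beta$ occurs in degree $m$, by Artin's vanishing theorem and Lemma \ref{prim}. As $k$ is perfect, $Z$ is birational to a hypersurface $\{F=0\}$, with $F\in k[z_0,\dots,z_m]$ irreducible. Thus $\beta$ occurs in $H^m_c$ of every dense open subset of this hypersurface.

Next we describe $X=\Fl_g(1-d)$ for the weights in the theorem. A point of $\Fl_g$ is a flag $\langle y\rangle\subset W$ consisting of a line and a subspace of codimension two. We claim that it lies in $X$ if and only if no rational plane meets $W$ and no rational hyperplane contains $y$. A plane meeting $W$ has degree $\ge1-d$, and a hyperplane containing $y$ has degree $\ge-1$, so the conditions are necessary. If they hold, a rational line has degree $-d$, and a rational subspace of dimension $2\le i<d$ has degree $-2d+i-2$. This proves the claim.

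Fix a basis $e_1,\dots,e_d$ of $V$. On $X$ we can write $W=\ker\varphi$ for a unique $\varphi:V\otimes\kb\to\kb^2$ with $\varphi(e_1)=(1,0)$ and $\varphi(e_2)=(0,1)$, and we can normalize $y_3=1$. So $X$ lies in the affine space with coordinates $\varphi(e_3),\dots,\varphi(e_d)$ and $y_4,\dots,y_d$. Let $\Phi$ consist of the nonzero rational linear forms in $y$ and the functions
\[
[a,b]=\det(\varphi(a),\varphi(b)),\qquad a,b\in V\text{ linearly independent.}
\]
In the notation of Lemma \ref{lift} we have $X=Z_0^\circ$.

Now choose $d$ so that $e_3,\dots,e_d$ can be labelled $a_u,b_u$, where $u$ runs through the monomials in $z_0,\dots,z_m$ of degree between $1$ and $\deg F$. Put $a_1=e_1$. We impose the following equations from $\Phi$, one at a time.
\begin{enumerate}
\item $y_i=0$ for $i\ge4$.
\item $[a_u,e_1]=0$, $[b_u,e_2]=0$ and $[a_u-b_u,e_1-e_2]=0$ for each $u\neq1$. These say that $\varphi(a_u)=(s_u,0)$ and $\varphi(b_u)=(0,s_u)$ for a scalar $s_u$.
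\item $[a_{z_i}-b_u,e_1-b_{u'}]=0$ for each $u$ of degree $\ge2$ and one factorization $u=z_iu'$, in order of increasing degree. This says that $s_u=s_{z_i}s_{u'}$.
\end{enumerate}
Each equation eliminates one coordinate. So the successive zero sets are affine spaces, and the last one is $\mathbb A^{m+1}$ with coordinates $s_{z_0},\dots,s_{z_m}$. If $F=\sum c_uu$, then the function $[\sum c_ua_u,e_2]\in\Phi$ restricts to $F$ on this space. Its zero set is our hypersurface, and Lemma \ref{lift} shows that $\beta$ occurs in $H^*_c(X)$.
\end{proof}

\begin{Example}\label{ex25}
Take the weights $(3,3,-2,-2,-2)$, so that $\Fl_g$ is the Grassmannian of planes $W$ in $5$-space. Here $\deg_xU=5\dim(U\cap W)-2\dim U$. For $U\neq 0,V$ this is never zero, and its largest negative value is $-1$. So $\Fl_g^s=\Fl_g^{ss}$, and the next smaller variety in the family is $\Fl_g(-1)$. This is the complement of all rational Schubert divisors.

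A general linear section of codimension five of $\Fl_g\subset\mathbb P^9$ is a smooth connected curve $C$ of genus one. It is an intersection of five Schubert divisors, since a general $\mathbb P^4$ in the dual space is spanned by its intersection with the dual Grassmannian. If $q$ is a large enough power of the characteristic, we can choose these divisors rational. The partial intersections are irreducible, because they are smooth along $C$ and each of their components meets $C$. The Frobenius eigenvalues on $H^1(C)$ have absolute value $q^{1/2}$, so they are primitive. Apply Lemma \ref{lift} in a rational big cell meeting $C$. It shows that these eigenvalues occur in $H^6_c(\Fl_g(-1))$.
\end{Example}

\end{document}
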